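\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Harmonic map heat flow and the terminal map]{Regularity of the Harmonic Map Heat Flow in Terms of the Terminal Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in dimensions $n\geq3$, a singularity of the harmonic map heat flow at which no harmonic two-sphere bubbles off is always visible at the singular time: the mean oscillation of the terminal map is bounded from below on all small balls around the point. No symmetry, blowup rate or bound on a critical norm is assumed. For targets without harmonic two-spheres, we obtain a backward pseudolocality theorem and deduce that a singular flow cannot merge with a smooth one.
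\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question about the harmonic map heat flow
\begin{equation}\label{flow}
\partial_tu-\Delta u=\mathcal A(u)(\nabla u,\nabla u).
\end{equation}
Can a singularity form at time $T$ although the terminal map $u(\cdot,T)$ is continuous, or even smooth, near the singular point? We prove that this is impossible unless a harmonic two-sphere bubbles off.

Let us fix the setting. The target $N$ is a closed smooth submanifold of a Euclidean space, with second fundamental form $\mathcal A$. The domain $\Omega$ is an open subset of $\R^n$ or a flat torus $\mathbb T^n$, and $n\geq3$. For $z_0=(x_0,t_0)$, we write $Q(z_0,r)=B(x_0,r)\times\,]t_0-r^2,t_0[$. The centre is omitted if it is the origin, and $dz=dx\,dt$.

\begin{definition}\label{suitable}
A map $u:Q_T=\Omega\times\,]0,T[\,\to N$ is called a suitable solution to \eqref{flow} if it has the following properties:

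(i) $\nabla u,\partial_tu\in L_2(K\times\,]\delta,T[)$ for all compact $K\subset\Omega$ and all $\delta>0$, and \eqref{flow} holds in the sense of distributions;

(ii) for all $\xi\in C_0^\infty(Q_T;\R^n)$,
$$\int\Big(|\nabla u|^2\,{\rm div}\,\xi-2\,\partial_iu\cdot\partial_ju\,\partial_i\xi_j-2\,\partial_tu\cdot(\xi\cdot\nabla u)\Big)dz=0;$$

(iii) for all non-negative $\varphi\in C_0^\infty(Q_T)$,
$$2\int\varphi|\partial_tu|^2dz\leq\int\Big(|\nabla u|^2\partial_t\varphi-2\,\partial_tu\cdot(\nabla\varphi\cdot\nabla u)\Big)dz;$$

(iv) if $\overline{Q(z_0,r)}\subset\Omega\times\,]0,T]$ and $\int_{Q(z_0,r)}|\nabla u|^2dz\leq\eps_0r^n$, then $u$ is smooth in $\overline{Q(z_0,r/4)}$ and $|\nabla u|\leq c_0/r$ there.
\end{definition}

Here $\eps_0$ and $c_0$ are fixed positive constants, depending on $n$ and $N$ only, for which the small energy theorems of \cite{Struwe,CS} hold. Every classical solution in $Q_T$ with $\nabla u\in L_2(Q_T)$ is therefore suitable, whatever happens at time $T$. If $N$ carries no non-constant harmonic two-sphere, the global weak solutions of \cite{CS} are suitable too, because their approximations converge strongly \cite{LW}. By (i), a suitable solution is continuous in time with values in $L_{2,loc}$, so $u(\cdot,t)$ is defined for every $t\in\,]0,T]$.

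We use four scale-invariant quantities:
$$A(z_0,r):=\sup_{t_0-r^2\leq t\leq t_0}\frac1{r^{n-2}}\int\limits_{B(x_0,r)}|\nabla u(x,t)|^2dx,\qquad E(z_0,r):=\frac1{r^n}\int\limits_{Q(z_0,r)}|\nabla u|^2dz,$$
$$D(z_0,r):=\frac1{r^{n-2}}\int\limits_{Q(z_0,r)}|\partial_tu|^2dz,\qquad O(z_0,r):=\inf_p\frac1{r^n}\int\limits_{B(x_0,r)}|u(x,t_0)-p|^2dx.$$
The infimum is taken over constant vectors $p$. Note that $O(z_0,r)$ involves no derivatives and only the single time $t_0$.

\begin{definition}\label{bubbling}
A point $z_0\in\Omega\times\,]0,T]$ is regular if $\nabla u$ is bounded in some $Q(z_0,r)$, and singular otherwise. A bubble is a map $(x,t)\mapsto\omega(Px)$, where $P$ is the orthogonal projection of $\R^n$ onto a two-dimensional plane and $\omega$ is a non-constant smooth harmonic map of finite energy from this plane to $N$. We call $z_0$ a bubbling point if there are $(a_j,s_j)\to z_0$ with $s_j\leq t_0$ and $r_j\to0$ such that the maps $u(a_j+r_jx,s_j+r_j^2t)$ converge to a bubble in $C^1(\overline{Q(R)})$ for every $R$.
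\end{definition}

By \cite{SU}, such a map $\omega$ extends to a harmonic two-sphere. The main theorem reads as follows.

\begin{theorem}\label{main}
Let $u$ be a suitable solution in $Q_T$, and let $z_0\in\Omega\times\,]0,T]$ be a singular point which is not a bubbling point. Then there are $\eps>0$ and $r_0>0$ such that
\begin{equation}\label{lower}
O((x_0,t),r)\geq\eps\qquad\text{whenever }\ 0<r\leq r_0,\quad t_0-\eps r^2\leq t\leq t_0.
\end{equation}
\end{theorem}

Thus a point without bubbling is regular as soon as $u(\cdot,t_0)$ is continuous at $x_0$, belongs to $VMO$ near $x_0$, or just has a Lebesgue point at $x_0$.

There are no bubbling points if $N$ carries no non-constant harmonic two-sphere. For an arbitrary target, the theorem applies to every Type I singularity. Indeed, the bound $|\nabla u|\leq C(t_0-t)^{-1/2}$ passes to the rescaled maps and forces time-independent limits to be constant. The hypothesis on bubbling cannot be dropped. To see this, take a two-dimensional solution which blows up \cite{CDY} and regard it as a function of $n$ space variables. Its terminal map belongs to $W^1_2$ in two variables, and so $O(z_0,r)\to0$ by the Poincar\'e inequality.

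In the absence of harmonic two-spheres, the result is uniform.

\begin{theorem}\label{pseudo}
Suppose that $N$ carries no non-constant harmonic two-sphere. For every $\Lambda>0$, there are positive numbers $\eps$ and $\delta$, depending on $n$, $N$ and $\Lambda$ only, with the following property. If $u$ is a suitable solution in $Q(z_0,R)$ with
$$E(z_0,R)\leq\Lambda,\qquad O(z_0,R)\leq\eps,$$
then $u$ is smooth in $\overline{Q(z_0,\delta R)}$ and $|\nabla u|\leq(\delta R)^{-1}$ there.
\end{theorem}

We record two consequences of Theorem \ref{main}.

\begin{corollary}\label{log}
Under the assumptions of Theorem \ref{main}, there is $c_1>0$ such that, for all $t<t_0$ close enough to $t_0$,
$$\int\limits_{B(x_0,r_0)}|\nabla u(x,t)|^ndx\geq c_1\log\frac1{t_0-t}.$$
\end{corollary}

This rate is attained by the self-similar solutions of \cite{Fan}, for which $|\nabla u|\leq C(|x|+\sqrt{-t})^{-1}$.

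\begin{corollary}\label{backward}
Let $u$ be a suitable solution in $\mathbb T^n\times\,]0,T[$ without bubbling points, and let $\tilde u$ be a solution which is smooth in $\mathbb T^n\times\,]0,T]$. If $u(\cdot,T)=\tilde u(\cdot,T)$, then $u\equiv\tilde u$. In particular, $u$ cannot reach a constant, or any smooth harmonic map, in finite time unless it equals that map at all earlier times.
\end{corollary}

The closest earlier result known to us is due to C.~Wang \cite{Wang}. Adapting the method of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, he proved regularity under the condition
$$\nabla u\in L_\infty(0,T;L_n).$$
This condition excludes bubbling, so for suitable solutions his criterion follows from Corollary \ref{log}. In \cite{ESS,Wang}, the bound on the critical norm makes blowup limits regular near spatial infinity, which is where backward uniqueness is applied. Under our assumptions, a blowup limit may have an unbounded singular set and may carry a defect measure.

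For equivariant self-similar solutions, discontinuity of the profile at infinity was proved in \cite{DZ}. In two dimensions every singularity is caused by bubbling, and we refer to \cite{Qing,Topping,HLS} for the continuity of the terminal map in that case. Related statements for other equations are the absence of needle-like singularities for radial solutions of the supercritical heat equation \cite{MM} and backward pseudolocality for the Ricci flow \cite{Bamler}.

Our proof applies Federer's dimension reduction (see \cite{White} for its parabolic form) to the class of blowup limits whose terminal map is constant. A limit with the largest number of symmetries is regular in a half-space. Backward uniqueness, used for self-similar solutions in \cite{LuWang}, then shows that all its energy lies in the defect measure. From this measure we extract a bubble by the slicing argument of \cite{Lin,LW}. Since we argue by compactness, the constants are not explicit.

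\section{Proof of the Main Results}

We begin with two known tools. The first is Struwe's monotonicity formula \cite{Struwe} and the bounds that come with it. As we need a local form for suitable solutions, a proof is given in the Appendix. For $z_1=(x_1,t_1)$ and $t<t_1$, put
$$\Gamma=(t_1-t)^{1-\frac n2}\exp\Big\{-\frac{|x-x_1|^2}{4(t_1-t)}\Big\},\qquad X=\frac{x-x_1}{2(t_1-t)},\qquad L=\partial_t-X\cdot\nabla.$$
The letter $c$ denotes constants depending on $n$ only.

\begin{lemma}\label{monot}
Let $u$ be a suitable solution in $Q(z_0,R)$. Let $\eta=\eta(x)$ and $\chi=\chi(t)$ be smooth non-negative functions such that $\eta\chi$ has compact support in $Q(z_0,R)\cap\{t<t_1\}$. Then
\begin{equation}\label{mon}
\int\eta^2\chi\,\Gamma|Lu|^2dz\leq\int\Gamma|\nabla u|^2\Big(\eta^2\chi'+4\chi|\nabla\eta|^2+2\chi\eta|X||\nabla\eta|\Big)dz.
\end{equation}
Moreover, for every $Q(z,r)\subset Q(z_0,R/2)$,
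\begin{equation}\label{morrey}
A(z,r)+E(z,r)+D(z,r)\leq cE(z_0,R).
\end{equation}
\end{lemma}

The second tool consists of two uniqueness theorems for vector-valued functions. Part (a) is a special case of \cite[Theorem 5.1]{ESS}, and part (b) is proved in \cite{Aron}.

\begin{lemma}\label{unique}
{\rm(a)} Let $H\subset\R^n$ be a closed half-space. Let $w$ be smooth and bounded in $H\times[-\delta,0]$ and satisfy $|\partial_tw-\Delta w|\leq C(|w|+|\nabla w|)$ there. If $w(\cdot,0)=0$ in $H$, then $w\equiv0$.

{\rm(b)} Let $W$ be smooth in a connected open subset of $\R^n$ and satisfy $|\Delta W|\leq b\,(|W|+|\nabla W|)$ with a locally bounded function $b$. If $W$ vanishes on a non-empty open set, then $W\equiv0$.
\end{lemma}

Both theorems will be derived from the next statement.

\begin{proposition}\label{key}
Let $u^k$ be suitable solutions in $Q(1)$, with scaled energies $E^k$. Assume that $E^k(0,1)\leq\Lambda$, that $u^k(\cdot,0)$ converges to a constant in $L_2(B(1))$, and that
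\begin{equation}\label{conc}
\liminf_{k\to\infty}E^k(0,r)\geq\eps_0\qquad\text{for all }\ 0<r\leq1/2.
\end{equation}
Then there is a sequence
\begin{equation}\label{blow}
\begin{gathered}
v_j(x,t)=u^{k_j}(a_j+r_jx,s_j+r_j^2t),\\
k_j\to\infty,\qquad(a_j,s_j)\to0,\qquad s_j\leq0,\qquad r_j\to0,
\end{gathered}
\end{equation}
which converges to a bubble in $C^1(\overline{Q(R)})$ for every $R$.
\end{proposition}

Until the proposition is proved, the sequence $u^k$ is fixed. Let $Q_-=\R^n\times\,]-\infty,0]$. Consider any sequence of the form \eqref{blow}, and denote its scaled quantities by $A_j$, $E_j$, $D_j$. By \eqref{morrey}, for every $R$ and all large $j$,
\begin{equation}\label{bounds}
A_j(z,r)+E_j(z,r)+D_j(z,r)\leq M:=c\Lambda\qquad\text{if }\ Q(z,r)\subset Q(R).
\end{equation}
By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence satisfies
$$v_j\to v\ \text{ in }C([-R^2,0];L_2(B(R)))\text{ for all }R,\qquad|\nabla v_j|^2dz\rightharpoonup\mu,$$
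where $\mu$ is a Radon measure on $Q_-$. A sequence \eqref{blow} which converges in this sense will be called a \emph{blowup sequence} with limit $(v,\mu)$. From \eqref{bounds},
\begin{equation}\label{mubound}
\mu(B(x,r)\times I)\leq Mr^{n-2}|I|
\end{equation}
for all balls and all Borel sets $I\subset\,]-\infty,0]$. In particular, time slices are $\mu$-null. We define
$$\Sigma=\Sigma(\mu):=\{z\in Q_-:\ \mu(Q(z,r))\geq\eps_0r^n\ \text{ for all }r>0\}$$
and $\Sigma_t:=\{x:(x,t)\in\Sigma\}$. The set $\Sigma$ does not change if we use closed cylinders, or rational radii only. Hence $z\in\Sigma$ if $\liminf E_j(z,r)\geq\eps_0$ for all rational $r>0$. Conversely,
\begin{equation}\label{persist}
\liminf_{j\to\infty}E_j(z_j,r)\geq\eps_0\qquad\text{if }\ Q_-\ni z_j\to z\in\Sigma,\quad r>0.
\end{equation}

\begin{lemma}\label{basic}
The set $\Sigma$ is closed, and $v_j\to v$ locally in $C^\infty$ on $Q_-\setminus\Sigma$. In particular, $\mu=|\nabla v|^2dz$ there. For every $t\leq0$, the set $\Sigma_t$ has locally finite $(n-2)$-dimensional Hausdorff measure.
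\end{lemma}

\begin{proof}
Let $z=(x,t)\notin\Sigma$. Then $\mu(\overline{Q(z',r)})<\eps_0r^n$ for some $r$ and all $z'\in Q_-$ close to $z$, so $\Sigma$ is closed. Take $z'=z$ if $t=0$, and $z'=(x,t')$ with $t'$ slightly larger than $t$ otherwise. For large $j$, property (iv) gives $|\nabla v_j|\leq c_0/r$ in $\overline{Q(z',r/4)}$, which is a neighbourhood of $z$ in $Q_-$. Interior estimates for the heat equation then bound all derivatives of $v_j$ near $z$.

Next, let $r<1$ and consider points of $\Sigma_t\cap B(R)$ at mutual distances at least $2r$. The corresponding cylinders of radius $r$ are disjoint and lie in $B(R+1)\times\,]t-r^2,t[$. By \eqref{mubound}, there are at most $\eps_0^{-1}M(R+1)^{n-2}r^{2-n}$ such points. This proves the last assertion.
\end{proof}

Below, the notation $f_j\to0$ for derivatives of a blowup sequence means convergence in $L_2(Q(R))$ for every $R$. The \emph{flat space} of a blowup sequence is the linear space
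$$V:=\{e\in\R^n:\ e\cdot\nabla v_j\to0\}.$$
We denote the generator of parabolic dilations by $S:=2t\partial_t+x\cdot\nabla$. The following lemma produces new symmetries by a second rescaling.

\begin{lemma}\label{tangent}
Let $v_j$ be a blowup sequence with limit $(v,\mu)$ and flat space $V$, and let $z_1=(x_1,t_1)\in\Sigma(\mu)$. Then there is a blowup sequence $w_i$, with limit $(w,\nu)$, such that:

{\rm(a)} $0\in\Sigma(\nu)$, $Sw_i\to0$, and the flat space of $w_i$ contains $V$;

{\rm(b)} if $v(\cdot,t_1)$ is constant, so is $w(\cdot,0)$, and if $v$ is constant, so is $w$;

{\rm(c)} if $Sv_j\to0$ and $t_1<0$, then $\partial_tw_i\to0$;

{\rm(d)} if $Sv_j\to0$ and either $t_1=0$ or $\partial_tv_j\to0$, then $x_1\cdot\nabla w_i\to0$.
\end{lemma}

\begin{proof}
Apply \eqref{mon} to $v_j$, with $0\leq\chi\in C_0^\infty(]-\infty,t_1[)$ and with a standard cut-off function $\eta$ for a large ball. Let first $j$ and then the radius of the ball tend to infinity. The terms containing $\nabla\eta$ disappear, by \eqref{mubound} and the decay of $\Gamma$. Thus, for every bounded $K\subset\R^n$,
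\begin{equation}\label{limmon}
\limsup_{j\to\infty}\int\limits_{K\times\R}\chi\,\Gamma|Lv_j|^2dz\leq\int\chi'\,\Gamma\,d\mu=\int\chi'(t)\Theta(t)\,dt.
\end{equation}
Here $\Theta(t)\,dt$ is the projection of $\Gamma\mu$ onto the time axis, and $0\leq\Theta\leq cM$ by \eqref{mubound}. The right-hand side of \eqref{limmon} is non-negative for every admissible $\chi$. So $\Theta$ is non-increasing, after a change on a null set, and has a finite limit as $t\uparrow t_1$.

Put $v_j^\rho(x,t)=v_j(x_1+\rho x,t_1+\rho^2t)$. Take $\chi(t)=\psi((t-t_1)/\rho^2)$ in \eqref{limmon}, where $0\leq\psi\in C_0^\infty(]-\infty,0[)$. As $\rho\to0$, the right-hand side tends to $\Theta(t_1-)\int\psi'=0$. The left-hand side is scale-invariant, and in the new variables $L$ becomes $(2t)^{-1}S$. Therefore
\begin{equation}\label{selfsim}
\lim_{\rho\to0}\limsup_{j\to\infty}\int\limits_{Q(R)\cap\{t<-\delta\}}|Sv_j^\rho|^2dz=0
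\end{equation}
for all $R,\delta>0$. By \eqref{bounds}, the integral over $Q(R)\cap\{t\geq-\delta\}$ is at most $cM(\delta^2R^{n-2}+\delta R^n)$. Hence \eqref{selfsim} also holds with $\delta=0$.

We set $w_i=v_{j_i}^{\rho_i}$, where $\rho_i=1/i$ and $j_i$ increases fast. This sequence is of the form \eqref{blow}. If $j_i$ increases fast enough, then \eqref{selfsim} gives $Sw_i\to0$, and \eqref{persist} gives $\liminf_iE_{j_i}(z_1,r\rho_i)\geq\eps_0$ for every rational $r>0$. We can also arrange that
$$\rho_i^{-n}\sup_{t_1-1\leq t\leq t_1}\int\limits_{B(x_1,1)}|v_{j_i}-v|^2dx\to0,\qquad\rho_i^{-n-2}\int\limits_{Q(z_1,1)}|f_{j_i}|^2dz\to0.$$
Here $f_j$ runs over the sequences $e\cdot\nabla v_j$, with $e$ in a basis of $V$, and over those of the sequences $Sv_j$, $\partial_tv_j$ which tend to zero. After passing to a convergent subsequence, we obtain (a) and (b).

Finally, suppose that $Sv_j\to0$. In the identity
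$$(Sv_{j_i})(x_1+\rho_ix,t_1+\rho_i^2t)-Sw_i=2t_1\rho_i^{-2}\partial_tw_i+\rho_i^{-1}x_1\cdot\nabla w_i,$$
the left-hand side then tends to zero. Multiplying by $\rho_i^2$ and using \eqref{bounds}, we get (c). In the situation of (d), the first term on the right either vanishes or tends to zero by the choice of $j_i$. This proves (d).
\end{proof}

The next lemma is the place where the terminal map is used.

\begin{lemma}\label{rigid}
Let $v_j$ be a blowup sequence with limit $(v,\mu)$ and flat space $V$. Suppose that $Sv_j\to0$, that $v(\cdot,0)$ equals a constant $p$, and that $\Sigma_0\subset V$. Then $v\equiv p$.
\end{lemma}

\begin{proof}
The limit satisfies
\begin{equation}\label{invar}
v(\lambda x+e,\lambda^2t)=v(x,t)\qquad\text{for all }\lambda>0,\ e\in V.
\end{equation}
If $V=\R^n$, the claim follows at once. Otherwise, let $x^\perp$ be the projection of $x$ onto $V^\perp$. The compact set $\{(x,0):x\in V^\perp,\ |x|=1\}$ does not meet $\Sigma$. By Lemma \ref{basic}, $v$ is a smooth solution with bounded gradient in a neighbourhood of this set in $Q_-$. Using \eqref{invar}, we find $\delta>0$ and $C$ such that $v$ is a smooth solution in $\{|x^\perp|\geq1\}\times[-\delta,0]$, and
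$$|\nabla v|\leq C|x^\perp|^{-1}\leq C$$
there. By \eqref{flow}, we have $|\partial_tv-\Delta v|\leq C'|\nabla v|$ in this region. Choose a unit vector $e\in V^\perp$ and let $H=\{x\cdot e\geq1\}$. Lemma \ref{unique}(a), applied to $v-p$, shows that $v=p$ in $H\times[-\delta,0]$.

Now fix $t\in\,]-\delta,0[$. The closed set $\Sigma_t$ has zero $(n-1)$-dimensional Hausdorff measure. Its complement is therefore connected and has full Lebesgue measure. On this complement, $W=v(\cdot,t)-p$ is smooth and, since $Sv=0$,
$$\Delta W=-\frac{x\cdot\nabla W}{2t}-\mathcal A(v)(\nabla W,\nabla W).$$
As $W$ vanishes in $H$, Lemma \ref{unique}(b) gives $W\equiv0$. It remains to use \eqref{invar} once more.
\end{proof}

A constant limit map is compatible with $\mu\neq0$. The last lemma treats this case.

\begin{lemma}\label{extract}
Let $v_j$ be a blowup sequence with limit $(v,\mu)$ and flat space $V$. Suppose that $v$ is constant, $\mu\neq0$, and $\dim V\geq n-2$. Then some blowup sequence converges to a bubble in $C^1(\overline{Q(R)})$ for every $R$.
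\end{lemma}

\begin{proof}
Choose orthonormal coordinates $x=(y,x')\in\R^2\times\R^{n-2}$ such that $\nabla'v_j\to0$, where $\nabla'$ is the gradient in $x'$. Identity (ii) with $\xi=\varphi e$, $e\in V$, gives $\int e\cdot\nabla\varphi\,d\mu=0$ in the limit. Hence $\mu$ is invariant under translations in $x'$. By Lemma \ref{basic}, we have $\Sigma_t=Y_t\times\R^{n-2}$ with a locally finite set $Y_t\subset\R^2$.

Since $v$ is constant, $\mu$ is supported in $\Sigma$. As $\mu\neq0$, bound \eqref{mubound} provides $R_0>0$ and a compact set $I\subset\,]-\infty,0[$ of positive measure such that $Y_t$ meets $\{|y|\leq R_0\}$ for every $t\in I$. Let $J$ be an open interval with $I\subset J\Subset\,]-\infty,0[$, and let
$$G=\{|y|<R_0+2\}\times\{|x'|<2\}\times J.$$

\emph{Step 1: choice of a slice.} By (iii), the formula
\begin{equation}\label{sigma}
\int\varphi\,d\sigma_j=\int\Big(|\nabla v_j|^2\partial_t\varphi-2\,\partial_tv_j\cdot(\nabla\varphi\cdot\nabla v_j)\Big)dz
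\end{equation}
defines a Radon measure $\sigma_j\geq2|\partial_tv_j|^2dz$. By \eqref{bounds}, the numbers $\sigma_j(G)$ are bounded. Restrict $|\nabla'v_j|^2dz$ and $\sigma_j$ to $G$, and let $\alpha_j$ and $\beta_j$ be the projections of these restrictions onto the $(x',t)$-space. The total mass $\|\alpha_j\|$ tends to zero, and $\|\beta_j\|$ is bounded. The parabolic maximal function
$$\mathcal M\alpha(x',t)=\sup_{r>0}r^{-n}\alpha\big(\{(\tilde x',\tilde t):|\tilde x'-x'|<r,\ |\tilde t-t|<r^2\}\big)$$
obeys the weak type estimate $|\{\mathcal M\alpha>\lambda\}|\leq c\|\alpha\|/\lambda$.

We also need the fact that, for fixed $j$, the singular points of $v_j$ in $G$ project onto a null set of the $(x',t)$-space. Take a maximal family of such points at mutual parabolic distances at least $2r$, and let $n_r$ be their number. By (iv), $\eps_0n_rr^n$ does not exceed the integral of $|\nabla v_j|^2$ over the union of the corresponding disjoint cylinders of radius $r$. So $n_rr^n$ is bounded, and the volume $cn_rr^{n+2}$ of this union tends to zero with $r$. Consequently $n_rr^n\to0$. The projection has outer measure at most $cn_rr^n$, which proves the fact.

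The set $\{|x'|<1\}\times I$ has positive measure. We can therefore choose points $(x'_j,t_j)$ in it such that
\begin{equation}\label{maximal}
\mathcal M\alpha_j(x'_j,t_j)\to0,\qquad\sup_j\mathcal M\beta_j(x'_j,t_j)<\infty,
\end{equation}
and such that all points $(y,x'_j,t_j)$ with $|y|<R_0+2$ are regular for $v_j$. By (iv) and the continuity of $E_j(z,r)$ in $z$, the map $v_j$ is smooth near each of these points. Passing to a subsequence, we may assume that $(x'_j,t_j)\to(x'_*,t_*)$, where $t_*\in I$.

\emph{Step 2: choice of a centre and a scale.} Pick $y_*\in Y_{t_*}$ with $|y_*|\leq R_0$. Let $F$ be a closed disc centred at $y_*$, of radius at most one, which contains no other point of $Y_{t_*}$. The function
$$m_j(r)=\max_{y\in F}E_j((y,x'_j,t_j),r)$$
is continuous, and $m_j(r)\to0$ as $r\to0$ by Step 1. On the other hand, $\liminf_jm_j(r)\geq\eps_0$ for each $r>0$ by \eqref{persist}. Hence there are $\rho_j\to0$ and $y_j\in F$ with
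$$m_j(\rho_j)=E_j((y_j,x'_j,t_j),\rho_j)=\eps_0/2.$$
By Lemma \ref{basic}, the gradients $\nabla v_j$ are uniformly bounded near $(y,x'_*,t_*)$ for every $y\in F\setminus\{y_*\}$. It follows that $y_j\to y_*$.

\emph{Step 3: passage to the limit.} The maps
$$w_j(x,t)=v_j\big((y_j,x'_j)+\rho_jx,\ t_j+\rho_j^2t\big)$$
are of the form \eqref{blow}. Let $(w,\nu)$ be the limit of a subsequence, and let $\tilde\sigma_j$ be the measure \eqref{sigma} associated with $w_j$. By \eqref{maximal}, for every $R$ and large $j$,
$$\int\limits_{Q(R)}|\nabla'w_j|^2dz\leq R^n\mathcal M\alpha_j(x'_j,t_j)\to0,\qquad\tilde\sigma_j(Q(R))\leq\rho_j^2R^n\mathcal M\beta_j(x'_j,t_j)\to0.$$
In particular, $\partial_tw_j\to0$, and $w$ depends on $y$ only. As before, $\nu$ is invariant under translations in $x'$. Formula \eqref{sigma} for $w_j$ shows that $\partial_t\nu=0$ in $\{t<0\}$.

Since $y_j$ tends to the centre of $F$, the definition of $m_j$ gives $\nu(Q(z,1))\leq\eps_0/2$ for all $z=(y,0,0)$. By invariance, the same bound holds for all $z\in Q_-$. Thus $\Sigma(\nu)$ is empty, and by Lemma \ref{basic} the convergence $w_j\to w$ is locally smooth on $Q_-$. So $w=\omega(y)$ is a smooth harmonic map. It is not constant, because $\int_{Q(1)}|\nabla w|^2dz=\eps_0/2$. Finally, \eqref{mubound} yields $\int_{|y|<R}|\nabla\omega|^2dy\leq cM$ for every $R$. Hence $w$ is a bubble.
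\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Call a blowup sequence \emph{good} if its limit $(v,\mu)$ has $0\in\Sigma(\mu)$ and $v(\cdot,0)$ constant. Good sequences exist. Indeed, take $(a_j,s_j)=0$ and $r_j=1/j$ in \eqref{blow}, let $k_j$ increase fast enough, and use \eqref{conc} and the convergence of $u^k(\cdot,0)$.

Choose a good sequence $v_j$ whose flat space $V$ has the largest possible dimension $m$. By Lemma \ref{tangent} with $z_1=0$, we may assume that $Sv_j\to0$. If $\Sigma_0$ contained a point $x_1\notin V$, then Lemma \ref{tangent}(a), (b), (d) at $(x_1,0)$ would give a good sequence whose flat space contains both $V$ and $x_1$. This contradicts the choice of $m$. So $\Sigma_0\subset V$, and $v$ is constant by Lemma \ref{rigid}.

Consequently, the non-zero measure $\mu$ is supported in $\Sigma(\mu)$. As the slice $\{t=0\}$ is $\mu$-null, there is $z_1\in\Sigma(\mu)$ with $t_1<0$. Lemma \ref{tangent} at this point gives a good sequence $w_i$, with limit $(w,\nu)$, such that
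$$w\ \text{is constant},\qquad Sw_i\to0,\qquad\partial_tw_i\to0.$$
By maximality, its flat space is again $V$. If $\Sigma(\nu)$ contained a point $(x_2,t_2)$ with $x_2\notin V$, then Lemma \ref{tangent}(a), (b), (d), applied to $w_i$, would once more give a good sequence with a larger flat space. Hence $\nu$ is supported in $V\times\,]-\infty,0]$.

Cover $V\cap B(1)$ by $cr^{-m}$ balls of radius $r<1$. By \eqref{mubound},
$$\eps_0\leq\nu(Q(1))\leq cMr^{n-2-m}.$$
Letting $r\to0$, we see that $m\geq n-2$. Now Lemma \ref{extract} applies to $w_i$ and gives the required sequence.
\end{proof}

We can now establish the results stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{lower} fails for every choice of $\eps$ and $r_0$. Then there are $\lambda_k\to0$ and $\tau_k\to0$, $\tau_k\leq0$, such that
$$O((x_0,t_0+\lambda_k^2\tau_k),\lambda_k)\to0.$$
Let $u^k(x,t)=u(x_0+\lambda_kx,t_0+\lambda_k^2t)$. By \eqref{morrey}, the quantities $E(z_0,\lambda_k)$ and $D(z_0,\lambda_k)$ are bounded. Hence $E^k(0,1)$ is bounded and
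$$\int\limits_{B(1)}|u^k(x,0)-u^k(x,\tau_k)|^2dx\leq|\tau_k|D(z_0,\lambda_k)\to0.$$
So a subsequence of $u^k(\cdot,0)$ converges to a constant in $L_2(B(1))$. Since $z_0$ is singular, (iv) implies \eqref{conc}. Proposition \ref{key} now shows that $z_0$ is a bubbling point, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
By scaling, we may take $Q(z_0,R)=Q(1)$. Suppose that for every integer $k\geq2$ there is a suitable solution with
$$E(0,1)\leq\Lambda,\qquad O(0,1)\leq1/k,\qquad E(0,r)>\eps_0\ \text{ for all }r\in[1/k,1/2].$$
Proposition \ref{key} applies to a subsequence of these solutions. It produces a bubble, and hence a non-constant harmonic two-sphere in $N$, which is impossible. So there is $k=k(n,N,\Lambda)$ such that the first two inequalities imply $E(0,r)\leq\eps_0$ for some $r\in[1/k,1/2]$. By (iv), the theorem holds with $\eps=1/k$ and $\delta=(k\max\{4,c_0\})^{-1}$.
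\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
We may decrease $r_0$ so that, by \eqref{morrey},
$$\int\limits_{B(x_0,r)}|\nabla u(x,t)|^2dx\leq M_1r^{n-2}$$
for some $M_1$, all $r\leq r_0$ and all $t\in[t_0-\eps r_0^2,t_0]$. For $r$ and $t$ as in \eqref{lower}, the Poincar\'e inequality bounds the same integral from below by $c^{-1}\eps r^{n-2}$. Since $n\geq3$, we can fix $\theta\in\,]0,1[$ with $2M_1\theta^{n-2}\leq c^{-1}\eps$. Subtracting the contribution of $B(x_0,\theta r)$ and using H\"older's inequality, we get
$$\int\limits_{B(x_0,r)\setminus B(x_0,\theta r)}|\nabla u(x,t)|^ndx\geq c^{-1}\eps^{\frac n2}.$$
It remains to sum over the radii $r=\theta^ir_0$ which satisfy $\eps r^2\geq t_0-t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{backward}]
Let $t_*$ be the infimum of those $t\in\,]0,T]$ for which $u=\tilde u$ on $\mathbb T^n\times[t,T]$, and suppose that $t_*>0$. By continuity in time, $u(\cdot,t_*)=\tilde u(\cdot,t_*)$, and this map is smooth. By Theorem \ref{main}, every point $(x,t_*)$ is regular. Property (iv) and compactness of the torus show that $u$ is smooth in $\mathbb T^n\times[t_*-\delta,t_*]$ for some $\delta>0$. There, $w=u-\tilde u$ satisfies $|\partial_tw-\Delta w|\leq C(|w|+|\nabla w|)$. Lemma \ref{unique}(a), applied to the periodic extension of $w$, gives $w=0$ on this time interval. This contradicts the definition of $t_*$.
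\end{proof}

\appendix

\section{Proof of Lemma \ref{monot}}

Write $\tau=t_1-t$. Then
$$\nabla\Gamma=-X\Gamma,\qquad\partial_iX_j=\frac{\delta_{ij}}{2\tau},\qquad\partial_t\Gamma=\Big(\frac{n-2}{2\tau}-|X|^2\Big)\Gamma.$$
Let $\varphi=\eta^2\chi$ and $u_X=X\cdot\nabla u$. Inequality (iii) with the test function $\varphi\Gamma$ reads
\begin{multline*}
2\int\varphi\Gamma\big(|\partial_tu|^2-\partial_tu\cdot u_X\big)dz\\
\leq\int|\nabla u|^2\big(\Gamma\partial_t\varphi+\varphi\partial_t\Gamma\big)dz-2\int\Gamma\,\partial_tu\cdot(\nabla\varphi\cdot\nabla u)\,dz.
\end{multline*}
Identity (ii) with $\xi=\varphi\Gamma X$ reads
\begin{multline*}
2\int\varphi\Gamma\big(|u_X|^2-\partial_tu\cdot u_X\big)dz\\
=-\int|\nabla u|^2\big(\Gamma X\cdot\nabla\varphi+\varphi\partial_t\Gamma\big)dz+2\int\Gamma\,u_X\cdot(\nabla\varphi\cdot\nabla u)\,dz.
\end{multline*}
Their sum is
$$2\int\varphi\Gamma|Lu|^2dz\leq\int\Gamma|\nabla u|^2L\varphi\,dz-2\int\Gamma\,Lu\cdot(\nabla\varphi\cdot\nabla u)\,dz,$$
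and \eqref{mon} follows by Young's inequality.

To prove \eqref{morrey}, we may assume that $Q(z_0,R)=Q(1)$. Fix $x_1\in B(1/2)$, $s\in[-1/2,0]$ and $0<r\leq1$, and let $t_1=s+r^2$. Choose $\eta\in C_0^\infty(B(1))$ equal to one in $B(3/4)$. Then $\Gamma(1+|X|)\leq c$ on the support of $\nabla\eta$, and $\Gamma\leq c$ for $t\leq-3/4$. Let $\chi$ increase from zero to one on $]-1,-3/4[$, stay equal to one up to a time $t$, and then drop to zero on a short interval. Shrinking that interval, we deduce from \eqref{mon} that
$$\int\limits_{B(1)}\eta^2\,\Gamma(x,t)|\nabla u(x,t)|^2dx\leq cE(0,1)$$
for almost all $t\in\,]-3/4,s[$. By continuity of $u$ in time and weak lower semicontinuity, this also holds for $t=s$. Since $\Gamma(\cdot,s)\geq e^{-1/4}r^{2-n}$ in $B(x_1,r)$, we arrive at
\begin{equation}\label{slice}
\int\limits_{B(x_1,r)\cap B(3/4)}|\nabla u(x,s)|^2dx\leq cr^{n-2}E(0,1).
\end{equation}
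This gives the bounds for $A$ and $E$. If $Q(z,r)\subset Q(1/2)$, then $Q(z,5r/4)\subset B(3/4)\times\,]-1/2,0[$. Inequality (iii), with a cut-off function for the larger cylinder, yields
$$\int\limits_{Q(z,r)}|\partial_tu|^2dz\leq\frac c{r^2}\int\limits_{Q(z,5r/4)}|\nabla u|^2dz.$$
Together with \eqref{slice}, this gives the bound for $D$ and completes the proof.

\end{document}
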